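\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\1{{\bf 1}}
\def\sL{{\mathcal L}}
\def\sB{{\mathcal B}}
\def\sD{{\mathcal D}}
\def\G{{\mathscr G}}
\def\tG{\widetilde{\mathscr G}}
\def\kk{\mathfrak{K}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{A short construction of heat kernels for non-symmetric jump processes with exponentially decaying jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kim and Lee on the existence, uniqueness and estimates of heat kernels for non-symmetric non-local operators whose jumping kernels have exponential or subexponential tails. We make the coefficient constant on very small jumps, which reduces the operator to a bounded perturbation of a L\'evy generator. Two applications of Duhamel's formula then give estimates that survive the passage to the limit. The proof needs no assumption on the derivative of the jumping kernel.
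\end{abstract}

\section{Introduction}

Let $d\in\N$ and $\R_+=(0,\infty)$. We study the operator $\sL^\kappa=\sL^{\kappa,0}$ given by
\begin{equation}\label{d:L}
\sL^\kappa f(x):=\lim_{\eps\downarrow0}\sL^{\kappa,\eps}f(x),\qquad
\sL^{\kappa,\eps}f(x):=\int_{|z|>\eps}\big(f(x+z)-f(x)\big)\kappa(x,z)J(|z|)\,dz .
\end{equation}
The coefficient $\kappa$ is Borel, and for some $\kappa_0,\kappa_1,\kappa_2>0$, $\delta\in(0,1)$ and all $x,y,z\in\R^d$,
\begin{gather}
\kappa_0\le\kappa(x,z)\le\kappa_1,\qquad \kappa(x,z)=\kappa(x,-z),\label{c:kap1}\\
|\kappa(x,z)-\kappa(y,z)|\le\kappa_2|x-y|^\delta.\label{c:kap2}
\end{gather}

For $J(r)=r^{-d-\alpha}$, the heat kernel of $\sL^\kappa$ was constructed by Chen and Zhang \cite{CZ16} with Levi's parametrix method. Kim, Song and Vondra\v{c}ek \cite{KSV} extended the construction to kernels comparable to those of subordinate Brownian motions. Kim and Lee \cite{KL} then showed that the heat kernel inherits exponential or subexponential decay from $J$. Our purpose is to prove the main theorem of \cite{KL} by a simpler route.

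We assume that $J:\R_+\to\R_+$ is continuous and non-increasing, and that
\begin{equation}\label{c:J}
\frac{a^{-1}}{r^d\phi(r)}\le J(r)\le\frac{a}{r^d\phi(r)}\quad(0<r\le1),\qquad J(r)\le a\exp(-br^\beta)\quad(r>1).
\end{equation}
Here $a\ge1$, $b>0$ and $0<\beta\le1$. The function $\phi$ is continuous and strictly increasing on $[0,1]$, vanishes at $0$, and satisfies, for some $a_1>0$ and $\alpha_1\in(0,2]$,
\begin{equation}\label{c:phi}
a_1\Big(\frac Rr\Big)^{\alpha_1}\le\frac{\phi(R)}{\phi(r)}\quad(0<r\le R\le1),\qquad C_0:=\int_0^1\frac{s}{\phi(s)}\,ds<\infty .
\end{equation}
Following \cite{KL}, put
$$
\Phi(r):=\begin{cases}\dfrac{r^2}{2\int_0^r s\,\phi(s)^{-1}ds},& r\le1,\\[3mm] \Phi(1)r^2,& r>1,\end{cases}
\qquad
\theta(r):=\begin{cases} r^{-d}\Phi(r)^{-1},& r\le1,\\ \exp(-br^\beta),& r>1,\ \beta<1,\\ r^{-d-1}\exp(-br/5),& r>1,\ \beta=1,\end{cases}
$$
with $\theta(0)=\infty$, and
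$$
\G(t,x):=\frac1{t\Phi^{-1}(t)^d}\wedge\theta(|x|),\qquad
\tG(t,x):=\frac1{t\Phi^{-1}(t)^d}\wedge\frac1{|x|^d\Phi(|x|)} .
$$

\begin{thm}\label{t:main}
Under \eqref{c:kap1}--\eqref{c:phi}, there is exactly one jointly continuous function $p^\kappa$ on $\R_+\times\R^d\times\R^d$ such that
\begin{equation}\label{e:eq}
\partial_tp^\kappa(t,x,y)=\sL^\kappa p^\kappa(t,\cdot,y)(x),\qquad x\ne y,
\end{equation}
and such that the following hold for every $T\ge1$.

\smallskip\noindent
(i) (Upper bound) $p^\kappa(t,x,y)\le c_1t\,\G(t,x-y)$ on $(0,T]\times\R^d\times\R^d$.

\smallskip\noindent
(ii) (Fractional derivative) The right side of \eqref{e:eq} is continuous in $t$ when $x\neq y$, and
$$|\sL^{\kappa,\eps}p^\kappa(t,\cdot,y)(x)|\le c_2\tG(t,x-y),\qquad t\in(0,T],\ \eps\in[0,1],\ x,y\in\R^d.$$
(iii) (Continuity) If $f$ is bounded and uniformly continuous, then $\int p^\kappa(t,x,y)f(y)\,dy\to f(x)$ as $t\downarrow0$, uniformly in $x$.

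\smallskip\noindent
Moreover, for $t\in(0,T]$,
\begin{equation}\label{e:lower}
p^\kappa(t,x,y)\ge c_3\begin{cases}\Phi^{-1}(t)^{-d},&|x-y|\le c_4\Phi^{-1}(t),\\ tJ(|x-y|),&|x-y|>c_4\Phi^{-1}(t).\end{cases}
\end{equation}
The constants $c_1,\dots,c_4>0$ can be chosen in terms of
$$\Theta:=(d,T,a,a_1,\alpha_1,b,\beta,C_0,\delta,\kappa_0,\kappa_1,\kappa_2).$$
\end{thm}

This is \cite[Theorem 1.1]{KL}, except that there $J$ is also required to be differentiable, with $-J'(r)/r$ non-increasing. Our proof gives a little more. Write
$$
\Delta_zf(x):=f(x+z)+f(x-z)-2f(x),\qquad \sD_Ef(x):=\int_E|\Delta_zf(x)|\,J(|z|)\,dz .
$$
For $E=\R^d$, $\{|z|\le r\}$ and $\{|z|>r\}$ we abbreviate $\sD_E$ to $\sD$, $\sD_{\le r}$ and $\sD_{>r}$. By \eqref{c:kap1},
\begin{equation}\label{e:sym}
\sL^{\kappa,\eps}f(x)=\frac12\int_{|z|>\eps}\Delta_zf(x)\,\kappa(x,z)J(|z|)\,dz .
\end{equation}

\begin{thm}\label{t:more}
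The kernel $p^\kappa$ has total mass one in $y$ and satisfies the Chapman--Kolmogorov equation. Equation \eqref{e:eq} holds also for $x=y$, and both of its sides are jointly continuous. For $t\le T$,
$$\sD p^\kappa(t,\cdot,y)(x)\le c(\Theta)\,\G(t,x-y).$$
\end{thm}

The proof in \cite{KL} bounds derivatives of L\'evy densities by combining \cite{KS15,KS17} with the passage to dimension $d+2$ from \cite{KR16}; this is where the condition on $J'$ enters. It then estimates Levi's series, takes the equation, (ii), (iii) and uniqueness from \cite{KSV}, and obtains \eqref{e:lower} from exit times and the L\'evy system. Grzywny and Szczypkowski \cite{GS} proved the equation (also on the diagonal), uniqueness and the lower bound for much more general $J$, but in the present setting their upper bound is $t\tG$, which decays only polynomially. Their work and the later developments \cite{CZ20,MS} also rest on Levi's series. To differentiate that series in the strong sense one needs H\"older estimates for its terms, estimates on the dependence of the frozen kernels on the coefficient, and a cancellation argument. Positivity and the semigroup property then have to be proved separately.

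We avoid these steps by replacing $\kappa(x,z)$ with a constant for $|z|\le1/n$. The new coefficient has the same H\"older constant, and the new operator is a \emph{bounded} perturbation of the operator frozen at any point $v$. So a Markov kernel exists for elementary reasons, and Duhamel's formula holds for every $v$. The choice $v=y$ bounds the kernel, and the choice $v=x$ bounds its fractional derivative. In both cases the unknown quantity reappears on the right with a small factor. It can be absorbed because it is finite to begin with: only jumps larger than $1/n$ occur in the perturbation. One convolution inequality serves for all the estimates.

Several of the ingredients are known. Freezing at the end point is Levi's idea. Freezing at the starting point after differentiating Duhamel's formula is used for Schauder estimates in \cite{CMP}. The closest precedents for our overall plan are \cite{MPZ} and Menozzi and Zhang \cite{MZ}, where uniform bounds for diffusions and for stable-driven equations are proved for mollified coefficients and then passed to the limit. With that approximation, the regularity of the approximating kernels needs a substantial separate argument; with ours it does not. Splitting a L\'evy measure at the natural scale, as in Section 3, is standard; see \cite{KK,KS15,CZ20}. The off-diagonal lower bound uses Meyer's device of adding large jumps \cite{Me}, and uniqueness follows from a maximum principle, as in \cite{CZ16,KSV}. Lemmas \ref{l:Phi} and \ref{l:conv} have counterparts in \cite[Section 2]{KL}, and are proved here in full. The only results we quote are two textbook facts on semigroups, stated in Section 4.

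Section 2 contains the scaling and convolution inequalities, and Section 3 treats constant coefficients. The uniform estimates for the approximating operators are in Section 4. The theorems are proved in Section 5.

Throughout, $T\ge1$ is fixed but arbitrary. We write $f\lesssim g$ if $f\le cg$ with $c=c(\Theta)$, and $f\asymp g$ if also $g\lesssim f$. The letter $c$ denotes such constants and may change from line to line. Convolutions are taken in the space variable. $C_\infty$ is the space of continuous functions on $\R^d$ vanishing at infinity, with the supremum norm.

\section{Preliminaries}

We use the notation
$$
\rho:=\Phi^{-1},\qquad \gamma:=\delta\wedge\frac{\alpha_1}2,\qquad \omega(r):=(r\wedge1)^\gamma,\qquad \mu(r):=\int_{|z|\le r}|z|^2J(|z|)\,dz .
$$

\subsection{Scaling inequalities}

\begin{lemma}\label{l:Phi}
$\Phi$ is a continuous, strictly increasing map of $\R_+$ onto itself, and
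\begin{gather}
a_1(R/r)^{\alpha_1}\le\Phi(R)/\Phi(r)\le(R/r)^2,\qquad 0<r\le R,\label{e:Phi}\\
J(r)\lesssim\theta(r),\qquad \mu(r)\asymp r^2/\Phi(r),\qquad r>0.\label{e:mu}
\end{gather}
\end{lemma}
\pf For $r\le1$ we have $1/\Phi(r)=2\int_0^1u\,\phi(ru)^{-1}du$. Hence on $(0,1]$ the function $\Phi$ is strictly increasing, is at most $\phi$, and inherits the lower scaling of $\phi$. The lower scaling extends to $\R_+$ because $\alpha_1\le2$ and $a_1\le1$. The upper scaling says that $r^2/\Phi(r)$ is non-decreasing, which is clear. Finally, \eqref{e:mu} follows from \eqref{c:J}, $\Phi\le\phi$ and the definition of $\Phi$. (For $r>1$, both $\mu(r)$ and $r^2/\Phi(r)$ are comparable to $1$.) \qed

In particular $\mu(0+)=0$ and $\mu(\infty)<\infty$. Inverting \eqref{e:Phi} gives
\begin{equation}\label{e:rho}
(a_1s/t)^{1/\alpha_1}\le\rho(s)/\rho(t)\le(s/t)^{1/2},\qquad 0<s\le t .
\end{equation}
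Since $\Phi(1)=1/(2C_0)$, we have $\rho(T)\asymp1$. Therefore, for $t\le T$,
\begin{equation}\label{e:rho2}
t\lesssim\rho(t)^\gamma\asymp\omega(\rho(t)),\qquad \int_0^t\rho(s)^\gamma\,\frac{ds}s\lesssim\rho(t)^\gamma .
\end{equation}

For $\sigma\in\{0,\gamma\}$ and $|x|_t:=\rho(t)\vee|x|$, define
$$
G^\sigma_t(x):=(|x|_t\wedge1)^\sigma\,\theta(|x|_t),\qquad H_t:=G^0_t,\qquad K_t:=G^\gamma_t,\qquad W_t:=tH_t .
$$
It helps to separate the exponential factor. Let $\ell(r)=br^\beta$ if $\beta<1$ and $\ell(r)=br/5$ if $\beta=1$, and write
$$(r\wedge1)^\sigma\theta(r)=g_\sigma(r)e^{-\ell(r)}.$$
Then $g_\sigma(r)\asymp r^{\sigma-d}/\Phi(r)$ for $r\le1$. For $r>1$ we have $g_\sigma(r)=1$ if $\beta<1$, and $g_\sigma(r)=r^{-d-1}$ if $\beta=1$. By \eqref{e:Phi} and $\sigma\le d$, and by concavity of $\ell$,
\begin{align}
g_\sigma(r')&\le c(\Theta,N)\,g_\sigma(r)&&\text{if } r\le Nr',\label{e:g}\\
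\ell(r_1+r_2)&\le\ell(r_2)+\beta\ell(r_1)&&\text{if } r_1\le r_2.\label{e:ell}
\end{align}

\begin{lemma}\label{l:H}
We have $G^\sigma_t\lesssim G^\sigma_s$ whenever $s\le t$. For $t\le T$ the following hold.

\noindent(a) $H_t(x+z)\lesssim H_t(x)$ if $|z|\le\rho(t)$.

\noindent(b) $H_t\asymp\G(t,\cdot)\lesssim\tG(t,\cdot)$, and so $W_t\lesssim\rho(t)^{-d}$.

\noindent(c) $J(|x|)\1_{\{|x|>\rho(t)\}}\lesssim H_t(x)$ and $\big(\omega(|x|)+\rho(t)^\gamma\big)H_t(x)\lesssim K_t(x)\le H_t(x)$.

\noindent(d) $\rho(t)^{-d}\exp(-\Lambda|x|/\rho(t))\lesssim W_t(x)$, where $\Lambda:=1+b\rho(T)$.
\end{lemma}
\pf The first assertion follows from \eqref{e:g}. So does (a), because $|x|_t\le|x+z|_t+\rho(t)\le2|x+z|_t$ and $\ell$ is subadditive. By \eqref{e:g} again, $H_t(x)\asymp\theta(\rho(t))\wedge\theta(|x|)$. Since $\theta(\rho(t))\asymp t^{-1}\rho(t)^{-d}$ and $\theta(r)\lesssim r^{-d}/\Phi(r)$, we get (b). Part (c) follows from \eqref{e:mu} and \eqref{e:rho2}. For (d), use $\theta(r)\gtrsim r^{-d}\Phi(r)^{-1}e^{-br}$ and \eqref{e:Phi} to obtain
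$W_t(x)\gtrsim\rho(t)^{-d}(\rho(t)/|x|_t)^{d+2}e^{-b|x|}$. \qed

\subsection{The convolution inequality}

\begin{lemma}\label{l:conv}
For $\sigma,\sigma'\in\{0,\gamma\}$ and $s,t\in(0,T]$,
\begin{equation}\label{e:conv}
\|G^\sigma_s\|_1\lesssim\frac{\rho(s)^\sigma}s,\qquad
G^\sigma_s*G^{\sigma'}_t\lesssim\frac{\rho(s)^\sigma}s\,G^{\sigma'}_{s+t}+\frac{\rho(t)^{\sigma'}}t\,G^\sigma_{s+t}.
\end{equation}
\end{lemma}
\pf We first prove the stronger integral bound
\begin{equation}\label{e:int}
\int_{\R^d}G^\sigma_s(w)\,e^{\beta\ell(|w|_s)}\,dw\lesssim\frac{\rho(s)^\sigma}s .
\end{equation}
The integrand is $g_\sigma e^{-(1-\beta)\ell}$ evaluated at $|w|_s$. Both for $\beta<1$ and for $\beta=1$, the set $\{|w|_s>1\}$ contributes at most a constant, and $1\lesssim\rho(s)^\sigma/s$ by \eqref{e:rho2}. On $\{|w|_s\le1\}$ the integrand is at most $cs^{-1}\rho(s)^{\alpha_1}|w|_s^{\sigma-d-\alpha_1}$, by \eqref{e:Phi}. As $\sigma<\alpha_1$, this gives \eqref{e:int}.

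Now put $r_1=|w|_s$, $r_2=|x-w|_t$ and $r=|x|_{s+t}$, and suppose that $r_1\le r_2$. Then $r\lesssim r_2$ by \eqref{e:rho}, and $r\le r_1+r_2+\rho(2T)$. Hence \eqref{e:g} and \eqref{e:ell} give
$$G^{\sigma'}_t(x-w)\lesssim G^{\sigma'}_{s+t}(x)\,e^{\beta\ell(r_1)}.$$
By \eqref{e:int}, the set $\{w:r_1\le r_2\}$ contributes the first term of the convolution bound. Its complement contributes the second, by symmetry. \qed

We record three special cases, valid for $s,t\le T$:
\begin{equation}\label{e:W}
W_s*W_t\lesssim W_{s+t},\qquad H_s*W_t\lesssim s^{-1}W_{s+t},\qquad \int_{|z|>\rho(t)}J(|z|)\,dz\lesssim t^{-1}.
\end{equation}

\section{Heat kernels of L\'evy processes}

Put $\kappa_*:=\kappa_0/2$. For an even Borel function $\kk:\R^d\to[\kappa_*,\kappa_1]$, consider the L\'evy process with characteristic exponent
$$\psi(\xi)=\int_{\R^d}(1-\cos\xi\cdot z)\,\kk(z)J(|z|)\,dz .$$

\begin{prop}\label{p:levy}
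This process has a density $p^\kk_t(x)$ that is jointly continuous, and smooth and even in $x$. For $t\le T$,
\begin{equation}\label{e:levy}
|\nabla^jp^\kk_t|\lesssim\rho(t)^{-j}W_t\quad(j=0,1,2),\qquad \sD p^\kk_t\lesssim H_t,\qquad p^\kk_t(0)\gtrsim\rho(t)^{-d}.
\end{equation}
If $\kk'$ is another such function and $\kk'(z)=\kk(z)$ for $|z|>r$, then
\begin{equation}\label{e:levy2}
\|p^\kk_t-p^{\kk'}_t\|_\infty\lesssim t\rho(t)^{-d-2}\mu(r).
\end{equation}
\end{prop}
\pf Fix $t$ and write $\rho=\rho(t)$. Let $\psi_1$ be the part of $\psi$ that comes from $|z|\le\rho$. If $|\xi|\ge1/\rho$, we keep only $|z|\le1/|\xi|$ and use Lemma \ref{l:Phi} to get
$$\psi_1(\xi)\gtrsim|\xi|^2\mu(1/|\xi|)\gtrsim1/\Phi(1/|\xi|)\gtrsim(\rho|\xi|)^{\alpha_1}/t .$$
Thus, for all $\xi$,
\begin{equation}\label{e:fourier}
e^{-t\psi(\xi)}\le e^{-t\psi_1(\xi)}\lesssim\exp\big(-c(\rho|\xi|)^{\alpha_1}\big).
\end{equation}
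Fourier inversion gives the density and its regularity. It also gives \eqref{e:levy2}, since the two exponents differ by at most $\kappa_1|\xi|^2\mu(r)$. For $|\xi|\le1/\rho$ we have $t\psi(\xi)\lesssim1$ by \eqref{e:mu} and \eqref{e:W}, and the lower bound on $p^\kk_t(0)$ follows.

The function $\psi_1$ is entire. For $\xi,\eta\in\R^d$ with $|\eta|\le\Lambda/\rho$,
$$
\operatorname{Re}\psi_1(\xi+i\eta)\ge\psi_1(\xi)-\kappa_1\int_{|z|\le\rho}(\cosh\eta\cdot z-1)J(|z|)\,dz\ge\psi_1(\xi)-c/t .
$$
Let $q(x)=(2\pi)^{-d}\int e^{i\xi\cdot x-t\psi_1(\xi)}d\xi$. We shift the contour by $i\eta$, where $\eta$ has length $\Lambda/\rho$ and the direction of $x$. By \eqref{e:fourier} and Lemma \ref{l:H}(d),
$$|\nabla^jq(x)|\lesssim\rho^{-d-j}e^{-\Lambda|x|/\rho}\lesssim\rho^{-j}W_t(x),\qquad j=0,1,2 .$$
The remaining jumps form a compound Poisson process, so that
$$p^\kk_t=e^{-\|\nu\|_1}\sum_{n\ge0}\frac{q*\nu^{*n}}{n!},\qquad \nu(z):=t\kk(z)J(|z|)\1_{\{|z|>\rho\}}\lesssim W_t(z).$$
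Since $W_t*W_t\lesssim W_t$, the $j$th derivative of the $n$th term is at most $c^{n+1}\rho^{-j}W_t/n!$. This proves the first bound in \eqref{e:levy}.

Finally, for $|z|\le\rho$, Taylor's formula and Lemma \ref{l:H}(a) give $|\Delta_zp^\kk_t|\lesssim|z|^2\rho^{-2}W_t$. Hence, by Lemma \ref{l:H}(c), \eqref{e:mu} and \eqref{e:W},
$$\sD p^\kk_t\lesssim\mu(\rho)\rho^{-2}W_t+H_t*W_t+t^{-1}W_t\lesssim H_t .$$
\qed

\section{Estimates for elementary coefficients}

We call a Borel function $k:\R^d\times\R^d\to[\kappa_*,\kappa_1]$ \emph{elementary} if it is even in $z$, satisfies \eqref{c:kap2}, and for some $\eps>0$,
$$k(x,z)=\kappa_*\qquad\text{for all }x\in\R^d\text{ and }|z|\le\eps .$$
In this section $k$ is elementary. Constants written $C_\eps$ may depend on $\eps$. The constants $c$, and those implied by $\lesssim$, do not.

We use the following two facts.

\smallskip\noindent
(F1) \cite[Theorem 31.5]{Sa}. The transition semigroup of a L\'evy process is strongly continuous on $C_\infty$. The domain of its generator contains every $f\in C^2$ that lies in $C_\infty$ together with its derivatives up to order two. On such $f$ the generator is the L\'evy--Khintchine operator, which for the processes of Section 3 is $\sL^\kk$.

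\smallskip\noindent
(F2) \cite[Section III.1]{EN}. Let $A$ generate a strongly continuous semigroup $S_t$ on a Banach space, and let $\sB$ be bounded. Then $A+\sB$, with the domain of $A$, generates a strongly continuous semigroup $P_t$, and
\begin{gather}
P_t=\sum_{j\ge0}S^{(j)}_t,\qquad S^{(0)}_t=S_t,\qquad S^{(j+1)}_t=\int_0^tS_{t-s}\sB S^{(j)}_s\,ds,\label{e:dyson}\\
P_t-S_t=\int_0^tP_{t-s}\sB S_s\,ds=\int_0^tS_s\sB P_{t-s}\,ds.\label{e:duh}
\end{gather}

\subsection{The kernel}

Let $A_*$ be the generator on $C_\infty$ of convolution with $p^{\kappa_*}_t$. The operator $\sL^k-\sL^{\kappa_*}$ involves only jumps with $|z|>\eps$, so it is bounded on $C_\infty$. Let $P_t$ be the semigroup generated by
$$A^k:=A_*+(\sL^k-\sL^{\kappa_*}).$$
Any two such generators differ by a bounded operator, so (F2) applies to any pair of them.

For $v\in\R^d$ the frozen coefficient $k(v,\cdot)$ is elementary. In that case the perturbation of $A_*$ is a compound Poisson generator, so the semigroup is convolution with $p^v_t:=p_t^{k(v,\cdot)}$. By \eqref{c:kap2} and \eqref{e:sym}, the bounded operator $\sB^v:=\sL^k-\sL^{k(v,\cdot)}$ satisfies
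\begin{equation}\label{e:B}
|\sB^vf(w)|\lesssim\omega(|w-v|)\,\sD_{>\eps}f(w).
\end{equation}

To pass from operators to kernels, put $V_t:=W_t+W_T$. For $s+t\le T$, Lemma \ref{l:H} and \eqref{e:W} give
\begin{equation}\label{e:V}
V_s*V_t\lesssim V_{s+t},\qquad W_T*V_t\lesssim V_t,\qquad tV_t\lesssim W_t,\qquad J(|z|)\1_{\{|z|>\eps\}}\le C_\eps W_T(z).
\end{equation}
Call a function $F(t,x,y)$ on $(0,T]\times\R^d\times\R^d$ \emph{admissible} if it is continuous and $|F|$ is at most a multiple of $V_t(x-y)$. By \eqref{e:V} and dominated convergence, the bounded jump operators used in this section, acting in $x$, preserve admissibility. If $F$ and $F'$ are admissible, then so is
$$\int_0^t\!\!\int_{\R^d}F(t-s,x,w)F'(s,w,y)\,dw\,ds .$$
Indeed, substitute $s=\vartheta t$. For each $\vartheta\in(0,1)$ the inner integral is continuous in $(t,x,y)$, and it is at most a multiple of $V_t(x-y)$, uniformly in $\vartheta$. Consequently the operator identities and inequalities below hold for the kernels at every $y$, and not just at almost every $y$.

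\begin{lemma}\label{l:exist}
$P_t$ has a jointly continuous kernel $p(t,x,y)\ge0$, which has mass one in $y$ and satisfies the Chapman--Kolmogorov equation. For $t\le T$ we have $p(t,x,y)\le C_\eps W_t(x-y)$.
\end{lemma}
\pf Let $\lambda=\kappa_1\int_{|z|>\eps}J(|z|)\,dz$ and $Q=\sL^k-\sL^{\kappa_*}+\lambda I$. Then $Q$ preserves positivity, $Q1=\lambda$, and $A_*+Q$ generates $e^{\lambda t}P_t$. The terms of the series \eqref{e:dyson} for this semigroup have the admissible kernels
$$
\pi_0(t,x,y)=p^{\kappa_*}_t(x-y),\qquad \pi_{j+1}(t,x,y)=\int_0^t p^{\kappa_*}_{t-s}*\big[Q\pi_j(s,\cdot,y)\big](x)\,ds .
$$
By induction, using \eqref{e:levy} and \eqref{e:V},
$$0\le\pi_j(t,x,y)\le C_\eps^{j+1}\frac{t^j}{j!}V_t(x-y),\qquad \int_{\R^d}\pi_j(t,x,y)\,dy=\frac{(\lambda t)^j}{j!}.$$
Thus $p=e^{-\lambda t}\sum_j\pi_j$ is continuous and has mass one. The upper bound follows from $\pi_0\lesssim W_t$ and $tV_t\lesssim W_t$. The semigroup property and continuity in $y$ give the Chapman--Kolmogorov equation. \qed

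\subsection{Freezing at the end point}

\begin{prop}\label{p:upper}
There is $t_1=t_1(\Theta)\in(0,1]$ such that
\begin{equation}\label{e:close}
|p(t,x,y)-p^y_t(x-y)|\lesssim tK_t(x-y),\qquad t\le t_1 .
\end{equation}
Moreover, $p(t,x,y)\lesssim W_t(x-y)$ for all $t\le T$.
\end{prop}
\pf The first identity in \eqref{e:duh} says that, for all $v$ and $y$,
$$p(t,x,y)-p^v_t(x-y)=\int_0^t\!\!\int_{\R^d}p(t-s,x,w)\,\sB^v[p^v_s(\cdot-y)](w)\,dw\,ds .$$
Take $v=y$. By \eqref{e:B}, \eqref{e:levy} and Lemma \ref{l:H}(c),
\begin{equation}\label{e:end}
|p(t,x,y)-p^y_t(x-y)|\lesssim\int_0^t\!\!\int_{\R^d}p(t-s,x,w)K_s(w-y)\,dw\,ds .
\end{equation}
From \eqref{e:conv}, \eqref{e:rho2} and Lemma \ref{l:H}(c) we have
\begin{equation}\label{e:two}
\int_0^tW_{t-s}*K_s\,ds\lesssim tK_t+t\rho(t)^\gamma H_t\lesssim tK_t,\qquad
\int_0^t(t-s)K_{t-s}*K_s\,ds\lesssim\rho(t)^\gamma\,tK_t .
\end{equation}
Let $M$ be the supremum of $|p(t,x,y)-p^y_t(x-y)|/(tK_t(x-y))$ over $t\le t_1$ and $x,y\in\R^d$. Inserting the bound of Lemma \ref{l:exist} in \eqref{e:end} shows that $M<\infty$. Now insert instead
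$$p(t-s,x,w)\le cW_{t-s}(x-w)+M(t-s)K_{t-s}(x-w).$$
By \eqref{e:two} this yields $M\le c+c\rho(t_1)^\gamma M$. Choosing $t_1$ with $c\rho(t_1)^\gamma\le1/2$ proves \eqref{e:close}.

Since $K_t\le H_t$, the last assertion holds for $t\le t_1$. It extends to $t\le T$ by \eqref{e:W} and the Chapman--Kolmogorov equation with $\lceil T/t_1\rceil$ equal steps. \qed

\subsection{Freezing at the starting point}

For $t_0\in(0,T]$ and $r>0$, let $\chi(t_0,r)$ be the supremum of $\sD_{\le r}p(t,\cdot,y)(x)$ over $t\in[t_0,T]$, over $x,y\in\R^d$, and over all elementary coefficients $k$.

\begin{prop}\label{p:frac}
For $t\le T$ we have $\sD p(t,\cdot,y)(x)\lesssim H_t(x-y)$. Moreover, $\chi(t_0,r)\to0$ as $r\downarrow0$, for each $t_0$.
\end{prop}
\pf Fix $y$, and write $u_t=p(t,\cdot,y)\in C_\infty$. Put
$$M:=\sup_{t\le T,\ x\in\R^d}\frac{\sD_{>\eps}u_t(x)}{H_t(x-y)} .$$
This is finite, because $\sD_{>\eps}u_t\le C_\eps(W_T*u_t+u_t)\le C_\eps H_t(\cdot-y)$.

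Let $0<\tau\le t/2$. Applying the second identity in \eqref{e:duh} to $u_{t-\tau}$, we get, for every $v$,
$$u_t=p^v_\tau*u_{t-\tau}+\int_0^\tau p^v_s*\sB^vu_{t-s}\,ds .$$
Apply $\Delta_z$ at the point $x$, letting it fall on $p^v$. Take absolute values, integrate against $J(|z|)\,dz$ over a Borel set $E$, and only then set $v=x$. By \eqref{e:levy} and \eqref{e:B},
$$\sD p^x_s(x-w)\,|\sB^xu_{t-s}(w)|\lesssim MK_s(x-w)H_{t-s}(w-y).$$
By \eqref{e:conv}, \eqref{e:rho2} and \eqref{e:rho},
$$\int_0^\tau K_s*H_{t-s}\,ds\lesssim\Big(\rho(\tau)^\gamma+\frac\tau t\Big)H_t\lesssim\Big(\frac\tau t\Big)^{\gamma/2}H_t .$$
Therefore
\begin{equation}\label{e:start}
\sD_Eu_t(x)\le\big((\sD_Ep^x_\tau)*u_{t-\tau}\big)(x)+cM(\tau/t)^{\gamma/2}H_t(x-y).
\end{equation}

First take $E=\R^d$ and $\tau=\eta t$, where $\eta\le1/2$ is chosen so that $c\eta^{\gamma/2}\le1/2$ in \eqref{e:start}. By \eqref{e:levy}, Proposition \ref{p:upper} and \eqref{e:W}, the first term on the right is at most $c\eta^{-1}H_t(x-y)$. Hence
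$$\sD u_t(x)\le(c\eta^{-1}+M/2)\,H_t(x-y).$$
Since $\sD_{>\eps}\le\sD$, it follows that $M\le2c/\eta$. This proves the first assertion.

Next take $E=\{|z|\le r\}$, $t\ge t_0$ and any $\tau\le t_0/2$. We have $|\Delta_zp^x_\tau|\lesssim|z|^2\rho(\tau)^{-d-2}$ and $\|u_{t-\tau}\|_1\lesssim1$, so \eqref{e:start} gives
$$\chi(t_0,r)\lesssim\rho(\tau)^{-d-2}\mu(r)+(\tau/t_0)^{\gamma/2}\,t_0^{-1}\rho(t_0)^{-d}.$$
Let $r\downarrow0$ and then $\tau\downarrow0$. \qed

\begin{corollary}\label{c:eq}
The function $\sL^kp(t,\cdot,y)(x)$ is jointly continuous and equals $\partial_tp(t,x,y)$ everywhere.
\end{corollary}
\pf The truncations $\sL^{k,r}p$ are jointly continuous. By \eqref{e:sym} and Proposition \ref{p:frac}, they converge as $r\downarrow0$, uniformly on $[t_0,T]\times\R^d\times\R^d$. So $\sL^kp$ is continuous. In the same way, $\sL^{\kappa_*}u_t\in C_\infty$. If $\varphi_j$ are standard mollifiers, then (F1) and Fubini's theorem give
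$$A_*(\varphi_j*u_t)=\varphi_j*\sL^{\kappa_*}u_t\longrightarrow\sL^{\kappa_*}u_t\qquad\text{in }C_\infty .$$
As $A_*$ is closed, $u_t$ lies in its domain and $A^ku_t=\sL^ku_t$, for every $t>0$. Since $u_t=P_{t-s}u_s$ for $s<t$, we conclude that $\partial_tu_t=A^ku_t=\sL^ku_t$. \qed

\subsection{Lower bounds}

\begin{prop}\label{p:lower}
There is $c_4=c_4(\Theta)\in(0,1]$ such that the following hold for $t\le T$.

\noindent(a) If $|x-y|\le c_4\rho(t)$, then $p(t,x,y)\gtrsim\rho(t)^{-d}$.

\noindent(b) Let $r=c_4\rho(t/3)/5$, and suppose that $k(\cdot,z)\ge\kappa_0$ whenever $|z|>r$. If $|x-y|>c_4\rho(t)$, then $p(t,x,y)\gtrsim tJ(|x-y|)$.
\end{prop}
\pf (a) Let $s\le t_1$ and $|x-y|\le\eta\rho(s)$, where $\eta\le1$. By \eqref{e:levy} and \eqref{e:close},
$$p(s,x,y)\ge p^y_s(0)-c\big(\eta+\rho(s)^\gamma\big)\rho(s)^{-d}.$$
So there are $\eta$ and $t_2\le t_1$, depending only on $\Theta$, such that $p(s,x,y)\gtrsim\rho(s)^{-d}$ for $s\le t_2$ and $|x-y|\le\eta\rho(s)$.

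For $t\le T$ put $N=\lceil T/t_2\rceil$ and $s=t/N$. Use the Chapman--Kolmogorov equation with $N$ steps, restricting all intermediate points to the ball $B(y,\eta\rho(s)/2)$. This gives $p(t,x,y)\gtrsim\rho(s)^{-d}\ge\rho(t)^{-d}$ for $x$ in that ball. By \eqref{e:rho} we may take $c_4=\frac\eta2(a_1/N)^{1/\alpha_1}$.

(b) The coefficient $k'=k-\kappa_*\1_{\{|z|>r\}}$ is again elementary. Let $p'$ be its kernel. We have $A^k+\lambda I=A^{k'}+Q$, where
$$Qf(w)=\kappa_*\int_{|w'-w|>r}f(w')J(|w'-w|)\,dw',\qquad \lambda=Q1\lesssim1/\Phi(r)\lesssim1/t,$$
by \eqref{e:W} and \eqref{e:Phi}. All terms of the corresponding series \eqref{e:dyson} preserve positivity. Keeping only the term $j=1$, we get
$$p(t,x,y)\ge\kappa_*e^{-\lambda t}\int_{t/3}^{2t/3}\!\!\iint_{|w-w'|>r}p'(t-s,x,w)\,J(|w-w'|)\,p'(s,w',y)\,dw\,dw'\,ds .$$
Let ${\bf n}=(y-x)/|y-x|$, and restrict the integral to $w\in B(x+r{\bf n},r)$ and $w'\in B(y-r{\bf n},r)$. Since $|x-y|>5r$, these points satisfy $r<|w-w'|<|x-y|$. Hence $J(|w-w'|)\ge J(|x-y|)$. Also $|w-x|$ and $|w'-y|$ are less than $c_4\rho(t/3)$, so by (a) both factors $p'$ are $\gtrsim\rho(t)^{-d}$. Each ball has volume comparable to $\rho(t)^d$, and (b) follows. \qed

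\section{Proof of Theorems \ref{t:main} and \ref{t:more}}

For $n\in\N$ define the elementary coefficient
$$k_n(x,z):=\kappa_*\1_{\{|z|\le1/n\}}+\kappa(x,z)\1_{\{|z|>1/n\}}.$$
Let $P^n_t$ and $p_n$ be its semigroup and kernel. They do not depend on $T$.

\medskip\noindent{\bf Convergence.}
Fix $t_0\in(0,T]$ and $0<\tau\le t_1\wedge(t_0/2)$. Let $t\in[t_0,T]$ and $m\ge n$, and write $u^n_t=p_n(t,\cdot,y)$. By \eqref{e:duh},
$$u^n_t-u^m_t=P^m_{t-\tau}(u^n_\tau-u^m_\tau)+\int_\tau^tP^m_{t-s}(\sL^{k_n}-\sL^{k_m})u^n_s\,ds .$$
Since $k_n=k_m$ for $|z|>1/n$, the integral is at most $\kappa_1T\chi(\tau,1/n)$ in absolute value. By \eqref{e:close} and \eqref{e:conv}, $u^n_\tau-u^m_\tau$ is the sum of a difference of two frozen densities, to which \eqref{e:levy2} applies, and a function whose $L^1$ norm is $\lesssim\rho(\tau)^\gamma$. The kernel of $P^m_{t-\tau}$ has mass one and is $\lesssim\rho(t_0/2)^{-d}$. Thus
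$$\|u^n_t-u^m_t\|_\infty\lesssim\chi(\tau,1/n)+\tau\rho(\tau)^{-d-2}\mu(1/n)+\rho(t_0/2)^{-d}\rho(\tau)^\gamma .$$
Let $n\to\infty$ and then $\tau\downarrow0$. We see that $p_n$ converges uniformly on $[t_0,T]\times\R^d\times\R^d$. As $t_0$ and $T$ are arbitrary, the limit $p^\kappa$ is defined and continuous on $\R_+\times\R^d\times\R^d$.

\medskip\noindent{\bf Properties of the limit.}
The upper bound (i) follows from Proposition \ref{p:upper} and Lemma \ref{l:H}(b). The lower bound \eqref{e:lower} follows from Proposition \ref{p:lower}, because for fixed $t$ the hypothesis of its part (b) holds for $k_n$ once $n$ is large. Mass one and the Chapman--Kolmogorov equation pass to the limit by dominated convergence. Hence, for bounded $f$ and $r>0$,
$$\Big|\int p^\kappa(t,x,y)f(y)\,dy-f(x)\Big|\le\sup_{|y-x|\le r}|f(y)-f(x)|+ct\|f\|_\infty\int_{|w|>r}\theta(|w|)\,dw,$$
which proves (iii).

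By Proposition \ref{p:frac} and Fatou's lemma,
$$\sD p^\kappa(t,\cdot,y)(x)\lesssim H_t(x-y),\qquad \sD_{\le r}\,p^\kappa(t,\cdot,y)(x)\le\chi(t_0,r)\quad(t_0\le t\le T).$$
In view of \eqref{e:sym} and Lemma \ref{l:H}(b), the first bound shows that $\sL^\kappa p^\kappa$ exists everywhere, and it gives the inequalities in (ii) and in Theorem \ref{t:more}. The second shows that, for $r\ge1/n$ and $t_0\le t\le T$,
$$|\sL^{k_n}p_n-\sL^\kappa p^\kappa|\le\kappa_1\chi(t_0,r)+2\kappa_1\|p_n(t,\cdot,\cdot)-p^\kappa(t,\cdot,\cdot)\|_\infty\int_{|z|>r}J(|z|)\,dz .$$
Let $n\to\infty$ and then $r\downarrow0$. By Corollary \ref{c:eq}, $\partial_tp_n=\sL^{k_n}p_n$ converges to $\sL^\kappa p^\kappa$ uniformly on $[t_0,T]\times\R^d\times\R^d$. So $\sL^\kappa p^\kappa$ is jointly continuous and equals $\partial_tp^\kappa$ everywhere. This completes the proof of existence and of Theorem \ref{t:more}.

\medskip\noindent{\bf Uniqueness.}
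Let $\tilde p$ be any jointly continuous function satisfying \eqref{e:eq} and (i)--(iii), with some constants $c_1,c_2$. We do not assume that $\tilde p\ge0$. Fix $0\le f\in C_c(\R^d)$ and put
$$\tilde u(t,x)=\int\tilde p(t,x,y)f(y)\,dy,\qquad \tilde u(0,\cdot)=f .$$
By (iii), $\tilde u$ is continuous on $[0,\infty)\times\R^d$ and bounded for small $t$. By \eqref{e:eq} and (ii), $|\partial_t\tilde p|\le c_2t^{-1}\rho(t)^{-d}$ for $y\ne x$. So we may differentiate under the integral, and $\tilde u$ is bounded on $[0,T]\times\R^d$.

By (i), $|\tilde p|\le2c_1t\G-\tilde p$, so $\int|\tilde p(t,x,y)|f(y)\,dy$ is bounded as well. Fubini's theorem therefore gives
$$\sL^{\kappa,\eps}\tilde u(t,\cdot)(x)=\int\sL^{\kappa,\eps}\tilde p(t,\cdot,y)(x)\,f(y)\,dy .$$
Letting $\eps\downarrow0$ with the help of (ii), we obtain $\partial_t\tilde u=\sL^\kappa\tilde u$ for $t>0$.

The same applies to $p^\kappa$. Let $u$ be the difference of the two resulting functions. It is bounded and continuous on $[0,T]\times\R^d$, vanishes at $t=0$, and solves $\partial_tu=\sL^\kappa u$. Let $h(x)=(1+|x|^2)^{1/2}$. Since $|\Delta_zh|\le|z|^2$, we have $|\sL^\kappa h|\le C:=\kappa_1\mu(\infty)$. For $\eta>0$ the function
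$$F(t,x):=u(t,x)-\eta\big(h(x)+(C+1)t\big)$$
attains its maximum on $[0,T]\times\R^d$, and it satisfies $(\partial_t-\sL^\kappa)F\le-\eta$ for $t>0$. At a maximum point with $t>0$ we would have $\partial_tF\ge0\ge\sL^\kappa F$, which is impossible. So the maximum is attained at $t=0$, and $F<0$. Letting $\eta\downarrow0$ gives $u\le0$, and likewise $-u\le0$. Since $f$ and $T$ are arbitrary and both kernels are continuous, $\tilde p=p^\kappa$. \qed

\end{document}
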